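\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Convergence of min-max graph cuts to the volume spectrum\\ by heat flow and random thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The volume spectrum $\{\omega_p\}$ of a closed manifold consists of the min-max values of area over $p$-parameter families of hypersurfaces. We show that it can be recovered from $N$ random samples of unknown density on a $d$-dimensional submanifold of Euclidean space, $d\ge2$. The estimator $w_p$ is the least level at which the cuts of a Gaussian kernel graph span a cubical complex of $\Z_2$-index $p$. If the squared bandwidth $\epsilon$ tends to zero and $N\epsilon^{d/2}/\log N\to\infty$, then $w_p/\omega_p\to1$ uniformly for $p=o(\epsilon^{-d/2})$, and this fails for $p\gg\epsilon^{-d/2}$. Up to logarithms, the relative error is $O\big((p^{2/d}\epsilon)^{(d-1)/(d+1)}+(N\epsilon^{d/2})^{-1/2}\big)$. For fixed $p$ this gives the rate $N^{-2(d-1)/(d^2+5d-4)}$. The main intermediate result converts a $p$-parameter family of functions into a sweepout, with sharp leading constant and an error linear in $p$.
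\end{abstract}

\section{Introduction}

A closed Riemannian manifold $\M$ has two spectra defined by min-max. The Dirichlet energy gives the Laplace eigenvalues. The area of hypersurfaces gives the \emph{volume spectrum}, or \emph{$p$-widths}, $\omega_1\le\omega_2\le\cdots$ \cite{Gromov,Guth,MN17}. In dimensions $3$ to $7$, each $\omega_p$ is the area, with multiplicities, of a closed minimal hypersurface \cite{Pitts,IMN}. The widths obey a Weyl law \cite{LMN}, and they underlie the solution of Yau's conjecture on the existence of infinitely many minimal hypersurfaces \cite{MN17,IMN,Song}. The full sequence is known only for special surfaces, such as the round sphere, flat tori and some of their quotients \cite{CM,MK,Sun}.

Suppose that $\M$ is observed only through a random sample. The Laplace spectrum can then be estimated from a kernel graph on the sample \cite{BIK,CGT,CW}. On the same graph the analogue of area is the weight of a cut, and \emph{minimal} balanced cuts are known to be consistent \cite{GSBLB,MP,GMT}. We ask whether the graph also determines the volume spectrum. The widths are saddle values. The $\Gamma$-convergence arguments used for minimizers treat one cut at a time, and do not control continuous families of cuts. We are not aware of a published consistency theorem for $\omega_p$ on a general closed manifold, for any $p$.

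We answer the question affirmatively for every $p$ and every dimension $d\ge2$. With $\epsilon$ the squared kernel bandwidth, the contributions are the following.

\smallskip
$\bullet$ We define combinatorial widths $w_p$ of the graph and bound $|w_p/\omega_p-1|$ by explicit powers of $\epsilon$ and $N$. The bound holds on a single event for all $p\le\epsilon^{-d/2}$, and for all bandwidths above the connectivity scale.

\smallskip
$\bullet$ We prove a rounding theorem for families of functions (Theorem \ref{thm:round}). It bounds $\omega_p$ by a Gaussian isoperimetric functional, with constants that do not depend on the family or on its parameter space.

\smallskip
$\bullet$ We show that the sampling error is, up to logarithms, that of a kernel density estimate. No regularity of the cuts, or of the min-max hypersurfaces, is used.

\smallskip
Section \ref{sec:prelim} contains the definitions and the quoted results. Sections \ref{sec:ub} and \ref{sec:lb} are deterministic. Section \ref{sec:graph} treats the sample and proves the main result, Theorem \ref{thm:main}.

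\smallskip
\noindent{\bf Notations.}
$V$ is the volume measure, $\mathcal H^{d-1}$ the Hausdorff measure, and $B(y,r)$ an open geodesic ball. The standard normal density and distribution function are $\gamma$ and $\Phi$, and $I=\gamma\circ\Phi^{-1}$. Positive constants $c,C$ may change from line to line and depend only on the embedded manifold and the sampling density. In particular they never depend on $p$. We abbreviate
\[
n=N\epsilon^{d/2},\qquad \bar\epsilon=\epsilon\log^2(1/\epsilon),\qquad
{\rm Err}_{bias}=(p^{2/d}\epsilon)^{\frac{d-1}{d+1}},\qquad
{\rm Err}_{samp}=\sqrt{\frac{\log N+\log^d n}{n}} .
\]

\subsection{Overview of main results}

\subsubsection{Set-up and assumptions}

\begin{assumption}\label{as}
(A1) $\M\subset\R^D$ is a smooth, closed, connected submanifold of dimension $d\ge2$.
(A2) The points $x_1,\dots,x_N$ are i.i.d.\ with a smooth positive density $\rho$ with respect to $V$.
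\end{assumption}

Let $K_t(x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$, and let $q_i=\sum_{j=1}^NK_\epsilon(x_i,x_j)$ be the degrees. With the density correction of \cite{CL}, the cut of $S\subset\{1,\dots,N\}$ is
\[
\Cut(S)=\sqrt{\frac\pi\epsilon}\sum_{i\in S,\ j\notin S}\frac{K_\epsilon(x_i,x_j)}{q_iq_j}.
\]
Identify $S$ with the vertex $\one_S$ of $[0,1]^N$. Let $\mathcal K_a$ be the union of the proper faces of this cube all of whose vertices satisfy $\Cut\le a$. The map $u\mapsto1-u$ acts freely on $\mathcal K_a$. Let $\lambda\in H^1(\mathcal K_a/\Z_2;\Z_2)$ be the class of the resulting double cover. For $1\le p<N$, the \emph{graph $p$-width} is
\begin{equation}\label{eq:wp}
w_p=\min\{a:\ \lambda^p\ne0\text{ in }H^p(\mathcal K_a/\Z_2;\Z_2)\}.
\end{equation}
It is finite because $\mathcal K_a/\Z_2$ is $\mathbb{RP}^{N-1}$ for large $a$. Its definition uses only the sample, $\epsilon$ and $d$. Theorem \ref{thm:main} states that, with high probability,
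\[
|w_p/\omega_p-1|\le C({\rm Err}_{bias}+{\rm Err}_{samp})\qquad\text{for all }p\le\epsilon^{-d/2}.
\]

\subsubsection{Upper and lower bounds, and the choice of a level}

The continuum version of $\Cut$ is the normalized amount of heat that leaves a set in time $\epsilon$. It is at most the perimeter, up to a factor $1+O(\epsilon)$ \cite{Ledoux}. This gives the upper bound.

For the lower bound we must turn a family with small heat loss into a family with small perimeter. For a \emph{single} set, Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW} smooth the indicator and cut at a random level. Neeman \cite{Neeman} obtained the sharp constant in this way from the Bakry--Ledoux gradient estimate, and we use his method to pass from heat loss to an integral of the gradient. In a family, however, a good level need not depend continuously on the parameter, and moving between two good levels may cost much area.

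We therefore let the level be a Gaussian random field with correlation length $\ell\gg\sqrt\epsilon$. This increases the expected area by a factor $1+O(\epsilon/\ell^2)$. We then fix the coefficients of the field by the method of conditional expectations \cite{AS}, for all parameters simultaneously. A coefficient must jump somewhere in the parameter space, but a jump affects only one ball of radius $3\ell$. Since the parameter space has dimension $p$, we can arrange that only $O(p)$ coefficients jump at once. The repair costs area $O(p\ell^{d-1})$.

\subsubsection{Road-map of analysis}

We pass from $\omega_p$ to $w_p$ through the heat widths $\eta_p^H$ and the kernel widths $\eta_p(\nu)$ of a measure $\nu$, both defined in Section \ref{sec:prelim}. Here $\nu_N=\sum_i\delta_{x_i}/q_i$.

\begin{center}\small
\begin{tabular}{llll}
\hline
 & Comparison & Relative error & Result\\
\hline
Step 0 & upper bound for $\eta_p^H$; $\eta_p^H$ with $\eta_p(V)$ & $\bar\epsilon$ & Proposition \ref{prop:ub}\\
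Step 1 & lower bound for $\eta_p^H$ & ${\rm Err}_{bias}$ & Proposition \ref{prop:lb}\\
Step 2 & $\eta_p(V)$ with $\eta_p(\nu_N)$ & $\epsilon+{\rm Err}_{samp}$ & Proposition \ref{prop:transfer}, Lemma \ref{lem:acc}\\
Step 3 & $\eta_p(\nu_N)$ with $w_p$ & $1/n$ & Proposition \ref{prop:cube}\\
\hline
\end{tabular}
\end{center}

\subsection{More related works}

The closest comparison theorem for widths is due to Gaspar and Guaraco \cite{GG} and Dey \cite{Dey}: for fixed $p$, the normalized Allen--Cahn min-max values converge to $\omega_p$. Talipov \cite{Talipov} treats the half-volume spectrum, and Florit-Simon \cite{FS} studies the widths of the fractional perimeter. These works concern continuum energies on a known manifold, and we do not use them.

For random graphs, the consistency of Cheeger cuts was studied in \cite{APP,GSBLB,MP}, and rates on manifolds are given in \cite{GMT}. Layout problems such as cutwidth are considered on the square in \cite{DPPS}. Interpolating a vector by convolution with a kernel is a standard way to bound graph eigenvalues from below \cite{BIK,CGT}. Cheng and Wu \cite{CW} do so with the heat kernel and its semigroup identity, and we quote two of their estimates. Ambrosio, Honda and Portegies \cite{AHP} use heat flow to compare nonlinear eigenvalues of different spaces. In these eigenvalue problems the competitors are functions, so no rounding to sets is needed.

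\section{Preliminaries}\label{sec:prelim}

\subsection{Manifold and kernel widths}

A \emph{$p$-complex} is a finite simplicial complex $X$ of dimension $p$, with a free simplicial involution $z\mapsto-z$, such that the class $\lambda$ of the double cover $X\to X/\Z_2$ satisfies $\lambda^p\ne0$. We give $X$ an invariant metric. A family of functions $u_z:\M\to[0,1]$, $z\in X$, is \emph{odd} if $u_{-z}=1-u_z$ almost everywhere.

A \emph{$p$-sweepout} is a family of sets $E_z$ of finite perimeter, indexed by a $p$-complex, such that $\one_{E_z}$ is odd and continuous in $L^1(V)$, and there is no concentration of mass:
\[
\lim_{r\to0}\ \sup_{z,y}\ \Per(E_z;B(y,r))=0 .
\]
The $p$-width is $\omega_p=\inf\sup_z\Per(E_z)$, the infimum being over all $p$-sweepouts.

This is the definition in \cite{MN17,LMN}, lifted through the double cover $E\mapsto\partial E$ of the space of mod $2$ boundaries \cite{MN21}. The restriction $\dim X=p$ loses nothing, since $\lambda^p$ remains nonzero on the $p$-skeleton. We use the Gromov--Guth bounds \cite{Gromov,Guth} (see also \cite[Section 2]{LMN}):
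\begin{equation}\label{eq:GG}
c\,p^{1/d}\le\omega_p\le C\,p^{1/d}\qquad(p\ge1).
\end{equation}

For a finite measure $\nu$ on $\M$ and a Borel function $u:\M\to[0,1]$, put
\[
J_\nu(u)=\sqrt{\frac\pi\epsilon}\iint K_\epsilon(x,y)\,u(x)(1-u(y))\,d\nu(x)\,d\nu(y),
\qquad \eta_p(\nu)=\inf\max_{z\in X}J_\nu(u_z).
\]
The infimum is over all $p$-complexes and all odd families that are continuous in $L^1(\nu)$. We have $J_\nu(1-u)=J_\nu(u)$ and $J_{\nu_N}(\one_S)=\Cut(S)$. Since the Gaussian kernel is positive definite, $J_\nu$ is concave.

\subsection{Heat flow on $\M$}

Let $Q_t=e^{t\Delta}$, with kernel $H_t$. Replacing $K_\epsilon$ by $H_\epsilon$ in $J_V$ gives a functional $J^H$, with widths $\eta_p^H$. By the semigroup property,
\begin{equation}\label{eq:semi}
J^H(u)=\sqrt{\frac\pi\epsilon}\int(1-u)\,Q_\epsilon u\,dV=\sqrt{\frac\pi\epsilon}\int f(1-f)\,dV,\qquad f=Q_{\epsilon/2}u .
\end{equation}
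We need two known estimates. The first holds because the Ricci curvature of $\M$ is bounded below.

\begin{lemma}[Bakry--Ledoux \cite{BL}; see also \cite{Neeman}]\label{lem:BL}
For $0<t\le1$ and measurable $u:\M\to[0,1]$,
\[
|\nabla Q_tu|\le(1+Ct)(2t)^{-1/2}\,I(Q_tu).
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.2]{CW}}]\label{lem:HK}
For all sufficiently small $t$ and all $x,y\in\M$,
\[
|H_t(x,y)-K_t(x,y)|\le Ct\log^2(1/t)\,K_t(x,y)+Ct^3 .
\]
\end{lemma}

In \cite{CW} the second estimate is stated for $|x-y|^2<6(10+d/2)\,t\log(1/t)$. Outside this range both kernels are $O(t^{10})$.

\section{Width upper bound}\label{sec:ub}

\begin{proposition}[Step 0]\label{prop:ub}
Under (A1), for small $\epsilon$ and all $p\ge1$,
\[
\eta_p^H\le(1+C\epsilon)\,\omega_p,\qquad|\eta_p(V)-\eta_p^H|\le C\bar\epsilon\,\omega_p .
\]
\end{proposition}

\begin{proof}
We use Ledoux's argument \cite{Ledoux}. Let $E$ have finite perimeter. The Gauss--Green formula, Lemma \ref{lem:BL} and the bound $I\le(2\pi)^{-1/2}$ give
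\[
\int_{E^c}Q_\epsilon\one_E\,dV=\int_0^\epsilon\!\!\int_{E^c}\Delta Q_t\one_E\,dV\,dt
\le\Per(E)\int_0^\epsilon\frac{1+Ct}{\sqrt{4\pi t}}\,dt\le(1+C\epsilon)\sqrt{\frac\epsilon\pi}\,\Per(E).
\]
Applying this to each member of a $p$-sweepout proves the first inequality. By Lemma \ref{lem:HK},
\[
|J_V(u)-J^H(u)|\le C\bar\epsilon\,J^H(u)+C\epsilon^{5/2}\qquad\text{for all }u.
\]
The second inequality follows from this, the first inequality and $\omega_p\ge c$.
\end{proof}

\section{Width lower bound in Step 1}\label{sec:lb}

\begin{proposition}[Step 1]\label{prop:lb}
Under (A1), for small $\epsilon$ and $1\le p\le\epsilon^{-d/2}$, we have $\eta_p^H\ge(1-C\,{\rm Err}_{bias})\,\omega_p$.
\end{proposition}

The proof, in Section \ref{sec:lbproof}, rests on a covering lemma and a rounding theorem.

\subsection{Covering the parameter space}

The following is an equivariant form of the shifted-grid construction of Kolmogorov and Ostrand \cite{Ostrand}.

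\begin{lemma}\label{lem:grid}
Let $X$ be a $p$-complex, $m\ge1$ and $\kappa>0$. There are invariant open sets $O_1,\dots,O_m\subset X$ such that
\begin{enumerate}
\item[(i)] every point of $X$ lies in at most $p$ of the closures $\overline O_j$;
\item[(ii)] every $X\setminus O_j$ has finitely many components, each of diameter less than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send each pair of opposite vertices to a generic point of $\R^p$ and extend affinely. This gives an even map $\zeta:X\to\R^p$ that is injective on each simplex. For $a>0$ put
\[
O_j=\Big\{z:\ \dist\big(\zeta_i(z)/a,\ \Z+j/m\big)<\tfrac1{3m}\ \text{ for some }1\le i\le p\Big\}.
\]
A real number is within distance $1/(3m)$ of at most one of the sets $\Z+j/m$, which gives (i).

The set $X\setminus O_j$ is a compact polyhedron, and $\zeta$ maps each of its components into a cube of side $a$. A component therefore meets each simplex in a set of diameter $O(a)$. It is connected and there are finitely many simplices, so its own diameter is $O(a)$, with a constant depending only on $X$ and $\zeta$. Take $a$ small.
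\end{proof}

\subsection{Rounding a family of functions to a sweepout}

\begin{theorem}\label{thm:round}
There are $\ell_0\in(0,1]$ and $C_0,C$, depending only on $\M$, with the following property. Let $X$ be a $p$-complex, and let $z\mapsto G_z\in C^2(\M)$ be continuous with $G_{-z}=-G_z$. Then for $0<\ell\le\ell_0$,
\begin{equation}\label{eq:round}
\omega_p\le\max_{z\in X}\int_\M\gamma(G_z)\sqrt{|\nabla G_z|^2+C_0\ell^{-2}}\,dV+Cp\,\ell^{d-1}.
\end{equation}
\end{theorem}

In terms of $v=\Phi(G_z)$ the integrand is $(|\nabla v|^2+C_0\ell^{-2}I(v)^2)^{1/2}$, as in Bobkov's inequality \cite{Bobkov}. The choice $G_z=0$, $\ell=\ell_0p^{-1/d}$ recovers the upper bound in \eqref{eq:GG}.

\begin{proof}
Take $\ell_0$ small compared with the injectivity radius. Let $y_1,\dots,y_m$ be a maximal $\ell$-separated subset of $\M$, and let $B_j=B(y_j,3\ell)$. Choose smooth functions $\varphi_j$, supported in $B(y_j,2\ell)$ and positive on $B(y_j,\ell)$, such that
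\[
\sum_j\varphi_j^2=1,\qquad\sum_j|\nabla\varphi_j|^2\le C_0\ell^{-2}.
\]
Each $B_j$ meets a bounded number of the others. We can therefore color the indices with $k_0=k_0(\M)$ colors so that balls $B_j$ of the same color are disjoint.

Let $A$ be any number larger than the maximum in \eqref{eq:round}. We construct a sweepout with perimeters at most $A+Cp\ell^{d-1}$.

\medskip\noindent\underline{Part 1: the expected area.}
Fix a smooth triangulation of $\M$. It has subdivisions with mesh tending to zero and uniformly nondegenerate simplices \cite[Appendix II]{Whitney}. Along these, the piecewise affine interpolant $\hat G$ converges to $G$ in $W^{1,\infty}$, uniformly for $G$ in bounded subsets of $C^2(\M)$. We work on a fine subdivision whose simplices have diameter less than $\ell$. For $s\in\R^m$ put
\[
F_{z,s}=\hat G_z-\sum_js_j\hat\varphi_j .
\]
For a closed $d$-simplex $T$, write $T\sim j$ if $\hat\varphi_j$ does not vanish identically on $T$. In that case $T\subset B_j$. Hence $T\sim j$ for at most one $j$ of each color.

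Fix $\Lambda>A$ larger than the area of every hyperplane section of every simplex, and define
\[
c_T(z,s)=
\begin{cases}
\mathcal H^{d-1}(T\cap\{F_{z,s}=0\})&\text{if $F_{z,s}$ vanishes at no vertex of $T$},\\
\Lambda&\text{otherwise}.
\end{cases}
\]
This function is bounded, nonnegative and upper semicontinuous. It depends on $s_j$ only if $T\sim j$, and $c_T(-z,-s)=c_T(z,s)$.

Let $s$ be a standard Gaussian vector. Set
\[
\sigma=\Big(\sum_j\hat\varphi_j^2\Big)^{1/2},\qquad g=\hat G_z/\sigma,\qquad e_j=\hat\varphi_j/\sigma,\qquad\theta=\sum_js_je_j,
\]
so that $F_{z,s}=\sigma(g-\theta)$. Almost surely $F_{z,s}$ vanishes at no vertex. Its zero set in $T$ is then regular and meets $\partial T$ in an $\mathcal H^{d-1}$-null set. The coarea formula gives
\[
c_T(z,s)\le\liminf_{b\downarrow0}\frac1{2b}\int_T\one_{\{|g-\theta|<b\}}\,|\nabla g-\nabla\theta|\,dV .
\]
Since $\sum_je_j^2=1$, the variable $\theta(y)$ is standard normal and independent of $\nabla\theta(y)$. By Fatou's lemma and the Cauchy--Schwarz inequality,
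\[
\sum_T\E\,c_T(z,s)\le\int_\M\gamma(g)\Big(|\nabla g|^2+\sum_j|\nabla e_j|^2\Big)^{1/2}dV .
\]
Under refinement $g\to G_z$ and $e_j\to\varphi_j$ in $W^{1,\infty}$, uniformly in $z$. We fix a subdivision for which
\begin{equation}\label{eq:start}
\sum_T\E\,c_T(z,s)<A\qquad\text{for all }z\in X .
\end{equation}

\medskip\noindent\underline{Part 2: choosing the coefficients.}
Allow a coefficient to take an extra value $*$, and set $c_T=0$ if $s_j=*$ for some $j$ with $T\sim j$. We construct, one color at a time, invariant open sets $O_j\subset X$ and functions $s_j(z)$ such that
\begin{itemize}
\item $s_j=*$ on $O_j$;
\item on $X\setminus O_j$, the function $s_j$ is real and locally constant, and $s_j(-z)=-s_j(z)$;
\item every point lies in at most $p$ of the sets $\overline O_j$ of any one color.
\end{itemize}
Let $a_T^k(z)$ be the expectation of $c_T(z,s)$ when the coefficients of colors $1,\dots,k$ equal $s_j(z)$ and the others are independent standard Gaussians. We also require that
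\begin{equation}\label{eq:ind}
\sum_Ta_T^k(z)<A\qquad\text{for all }z\in X.
\end{equation}
For $k=0$ this is \eqref{eq:start}.

Suppose that colors $1,\dots,k-1$ have been treated. For fixed values of the remaining coefficients, $c_T$ is an upper semicontinuous function of $z$. Indeed, it is zero on the union of the sets $O_j$ already defined with $T\sim j$, which is open, and it is nonnegative and upper semicontinuous on the complement. By boundedness and Fatou's lemma, this property survives integration over any of the remaining coefficients. In particular $a_T^{k-1}$ is upper semicontinuous, and it is even.

As $L\to\infty$, the continuous even functions
\[
\mu_T(z)=\sup_{z'\in X}\big[a_T^{k-1}(z')-L\,\dist(z,z')\big]+1/L
\]
decrease to $a_T^{k-1}$. By compactness of $X$, we can fix $L$ so that $\sum_T\mu_T<A$ everywhere.

For $j$ of color $k$ and $b\in\R$, let $h_j(z,b)$ be the value of $\sum_{T\sim j}a_T^{k-1}(z)$ conditional on $s_j=b$. The sets
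\[
Y_{j,b}=\Big\{z:\ h_j(z,b)<\sum_{T\sim j}\mu_T(z)\Big\},\qquad b\in\R,
\]
are open, and $Y_{j,-b}=-Y_{j,b}$. For each $j$ they cover $X$, because the Gaussian average of $h_j(z,\cdot)$ is $\sum_{T\sim j}a_T^{k-1}(z)$, which is less than $\sum_{T\sim j}\mu_T(z)$.

Apply Lemma \ref{lem:grid} to the indices of color $k$, with $\kappa$ smaller than $\min_z\dist(z,-z)$ and than the Lebesgue numbers of these covers. The components of $X\setminus O_j$ then come in pairs $Z\ne-Z$. For each pair choose $b$ with $Z\subset Y_{j,b}$, and put $s_j=\pm b$ on $\pm Z$.

Now $\sum_{T\sim j}a_T^k\le\sum_{T\sim j}\mu_T$ on all of $X$, the left side being zero on $O_j$. The families $\{T:T\sim j\}$ are disjoint for different $j$ of color $k$, and $a_T^k=a_T^{k-1}\le\mu_T$ for every other $T$. This proves \eqref{eq:ind}.

After the last color, $\sum_Tc_T(z,s(z))<A$. Call $T$ \emph{erased} at $z$ if $z\in O_j$ for some $j$ with $T\sim j$. Extend each $s_j$ from $X\setminus O_j$ to a continuous real function on $X$, and write $F_z=F_{z,s(z)}$. The extension does not affect $F_z$ on unerased simplices, and there $F_{-z}=-F_z$. Since $\Lambda>A$, the function $F_z$ vanishes at no vertex of an unerased simplex. Its zero set in these simplices has total area less than $A$.

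\medskip\noindent\underline{Part 3: filling the erased region.}
Put $r_j(z)=3\ell\,(1-\dist(z,O_j)/\kappa')_+$. For small $\kappa'>0$, compactness shows that at most $k_0p$ of the radii $r_j(z)$ are nonzero at any $z$. The set
\[
U_z=\bigcup_jB(y_j,r_j(z))
\]
satisfies $U_{-z}=U_z$ and contains every erased simplex.

Inside $U_z$ we use sign sets of polynomials in a fixed function, as in \cite{Guth,MN17}. Assign generic real polynomials of degree at most $p$ to the vertices of $X$, with opposite polynomials at opposite vertices, and extend affinely. Since $\dim X=p$, the resulting polynomial $R_z$ is nonzero for every $z$. Define
\[
\phi(y)=j+\dist(y,y_j)/\ell,\qquad\text{where $j$ is the least index with }y\in B(y_j,\ell).
\]
This function is continuous off the spheres $\partial B(y_i,\ell)$. Each of its level sets lies in a single geodesic sphere of radius less than $\ell$. Finally, put
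\[
E_z=\big(\{F_z>0\}\setminus U_z\big)\cup\big(\{R_z\circ\phi>0\}\cap U_z\big).
\]

Fix $z$. Almost every $y$ satisfies $\dist(y,y_j)\ne r_j(z)$ for all $j$, as well as $R_z(\phi(y))\ne0$, and $F_z(y)\ne0$ if $y\notin U_z$. For such $y$ we have $\one_{E_{-z}}(y)=1-\one_{E_z}(y)$, and $\one_{E_{z'}}(y)=\one_{E_z}(y)$ for all $z'$ near $z$. So the family is odd and continuous in $L^1$.

The topological boundary of $E_z$ is contained in the union of
\begin{itemize}
\item the zero set of $F_z$ in the unerased simplices;
\item at most $k_0p$ spheres $\partial B(y_j,r_j(z))$;
\item the spheres $\partial B(y_i,\ell)$ that meet $U_z$, of which there are at most $Cp$;
\item at most $p$ spheres corresponding to the roots of $R_z$.
\end{itemize}
The perimeter measure is at most $\mathcal H^{d-1}$ restricted to the topological boundary. Hence $\Per(E_z)\le A+Cp\ell^{d-1}$.

Each piece listed is a small geodesic sphere or a hyperplane section of one of finitely many fixed simplices, and their number is bounded independently of $z$. So $\Per(E_z;B(y,r))=O(r^{d-1})$ uniformly in $z$ and $y$. As $d\ge2$, there is no concentration of mass, and $(E_z)$ is a $p$-sweepout.
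\end{proof}

\subsection{From heat loss to perimeter}\label{sec:lbproof}

\begin{proof}[Proof of Proposition \ref{prop:lb}]
Let $\psi(a)=\sqrt\pi\,\Phi(a)\Phi(-a)$. For independent standard normal variables $Z,Z'$,
\[
\int_\R\Phi(a)\Phi(-a)\,da=\tfrac12\E|Z-Z'|=\pi^{-1/2},
\]
so $\psi$ is an even probability density. Let $\Psi$ be its distribution function. As $a\to-\infty$ we have $\Psi(a)\sim\psi(a)/|a|$ and $\log(1/\Psi(a))\sim a^2/2$. Also $I(v)\sim v\sqrt{2\log(1/v)}$ as $v\to0$. Hence $I(\Psi(a))/\psi(a)\to1$. By symmetry and continuity,
\begin{equation}\label{eq:Ipsi}
I\circ\Psi\le C\psi\quad\text{on }\R .
\end{equation}

Let $(u_z)$ be a competitor for $\eta_p^H$. Replacing $u_z$ by $\beta+(1-2\beta)u_z$ changes $\max_zJ^H(u_z)$ arbitrarily little for small $\beta>0$. We may thus assume that $\beta\le u_z\le1-\beta$. Define
\[
g_z=\Phi^{-1}(Q_{\epsilon/2}u_z),\qquad G_z=\Phi^{-1}(\Psi(g_z)).
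\]
Then $z\mapsto G_z$ is continuous in $C^2$ and $G_{-z}=-G_z$. Lemma \ref{lem:BL} and \eqref{eq:semi} give
\[
|\nabla g_z|\le(1+C\epsilon)\,\epsilon^{-1/2},\qquad J^H(u_z)=\epsilon^{-1/2}\int\psi(g_z)\,dV .
\]
Moreover $\gamma(G_z)\nabla G_z=\psi(g_z)\nabla g_z$, and $\gamma(G_z)\le C\psi(g_z)$ by \eqref{eq:Ipsi}. For $\ell\le\ell_0$ it follows that
\[
\gamma(G_z)\sqrt{|\nabla G_z|^2+C_0\ell^{-2}}\le(1+C\epsilon/\ell^2)\,\epsilon^{-1/2}\psi(g_z).
\]
Theorem \ref{thm:round} now gives
\[
\omega_p\le(1+C\epsilon/\ell^2)\,\eta_p^H+Cp\ell^{d-1}.
\]
By Proposition \ref{prop:ub} and \eqref{eq:GG},
\[
\omega_p-\eta_p^H\le C\big(\epsilon/\ell^2+(p^{1/d}\ell)^{d-1}\big)\,\omega_p .
\]
Choose $\ell=\ell_0\,p^{-1/d}(p^{2/d}\epsilon)^{1/(d+1)}$, which is at most $\ell_0$. Both terms in the bracket are then $O({\rm Err}_{bias})$.
\end{proof}

\section{Steps 2--3 and convergence of the widths}\label{sec:graph}

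\subsection{Step 2: from the volume measure to the sample}

A sample cannot integrate all sets accurately. We show that it suffices to integrate sets that are locally algebraic of low degree.

Let $r=\sqrt\epsilon$. Partition $\M$ into the Voronoi cells $P$ of a maximal $r$-separated set $\{o_P\}$. Then $P\subset B(o_P,r)$ and $cr^d\le V(P)\le Cr^d$. Let $\pi_P(x)$ be the orthogonal projection of $x-o_P$ to the tangent space at $o_P$. For an integer $k\ge1$, let $\mathcal A_P$ be the class of sets
\[
P\cap\{q\circ\pi_P>0\}\cap B,
\]
where $q$ is a polynomial of degree at most $2k$ and $B$ is an open ball of $\R^D$. We call a measure $\nu$ on $\M$ \emph{$(k,\delta)$-accurate} if
\[
|\nu(A)-V(A)|\le\delta r^d\qquad\text{for all cells $P$ and all }A\in\mathcal A_P .
\]

\begin{proposition}[Step 2]\label{prop:transfer}
Under (A1) there is $\delta_0>0$ with the following property. If $2^{-k}+\epsilon\le\delta\le\delta_0$ and $\nu$ is $(k,\delta)$-accurate, then $|\eta_p(\nu)-\eta_p(V)|\le C\delta\,\eta_p(V)$ for all $p\ge1$.
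\end{proposition}

The next lemma, proved in Appendix \ref{app}, verifies the hypothesis for the sample.

\begin{lemma}\label{lem:acc}
Under Assumption \ref{as}, suppose that $\epsilon\to0$ and $n/\log N\to\infty$ as $N\to\infty$. Let $k=\lceil\log_2n\rceil$. For large $N$, with probability at least $1-3N^{-9}$, we have $q_i\ge cN$ for all $i$, and $\nu_N$ is $(k,\delta)$-accurate with $\delta=C(\epsilon+{\rm Err}_{samp})$.
\end{lemma}

To prove the proposition we convolve with the kernel and then threshold. This is one step of the Merriman--Bence--Osher scheme \cite{MBO}. Esedo\=glu and Otto \cite{EO} showed that such a step does not increase the kernel energy.

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $(\nu_1,\nu_2)$ be either $(\nu,V)$ or $(V,\nu)$. It suffices to construct a map $u\mapsto v$ on $[0,1]$-valued functions that is continuous from $L^1(\nu_1)$ to the supremum norm, commutes with $u\mapsto1-u$, and satisfies
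\begin{equation}\label{eq:goal}
J_{\nu_2}(v)\le(1+C\delta)\,J_{\nu_1}(u).
\end{equation}
For small $\delta_0$, both measures give each cell a mass between $cr^d$ and $Cr^d$. Geodesic and Euclidean distances on $\M$ are comparable. Hence a Euclidean ball of radius $Rr$, with $R\ge1$, has mass at most $C(Rr)^d$.

\medskip\noindent\underline{Construction.}
For $x\in\R^D$ put
\[
f(x)=\int K_\epsilon(x,\cdot)\,u\,d\nu_1,\qquad\bar f(x)=\int K_\epsilon(x,\cdot)(1-u)\,d\nu_1,\qquad h=f-\bar f .
\]
Then $f+\bar f\le C$ on $\R^D$, and $f+\bar f\ge c$ on $\M$. The function $h$ extends to an entire function with $|h(x+ix')|\le Ce^{|x'|^2/4\epsilon}$. By Cauchy's estimates, $|\nabla h|\le C/r$. For the same reason, the Taylor polynomial $h_P$ of degree $k$ at $o_P$ satisfies $|h-h_P|\le C2^{-k}$ within Euclidean distance $2r$ of $o_P$.

For $x\in P$ and $w=\pi_P(x)$ we have $x=o_P+w+\frac12\mathrm{II}(w,w)+O(r^3)$, where $\mathrm{II}$ is the second fundamental form at $o_P$. Define
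\[
\tilde h(x)=h_P\big(o_P+w+\tfrac12\mathrm{II}(w,w)\big),\qquad x\in P.
\]
On each cell this is a polynomial in $w$ of degree at most $2k$. It depends linearly and continuously on $2u-1$. Moreover $|\tilde h-h|\le C_1(2^{-k}+r^2)\le\tau$, where $\tau=C_1\delta$. Let
\begin{equation}\label{eq:v}
v=\frac1{2\tau}\int_{-\tau}^\tau\one_{\{\tilde h>b\}}\,db,\qquad\text{so that}\qquad1-v=\frac1{2\tau}\int_{-\tau}^\tau\one_{\{\tilde h<b\}}\,db .
\end{equation}
The map $u\mapsto v$ has the required continuity and symmetry. Also $v=1$ where $h\ge2\tau$, and $v=0$ where $h\le-2\tau$.

\medskip\noindent\underline{Counting interface cells.}
Call $P$ an \emph{interface cell} if it contains a point $x$ with $|h(x)|\le2\tau$. Let $m_I$ be the number of such cells. For small $\delta_0$, both $f(x)$ and $\bar f(x)$ are at least $c$ at such a point.

For a large constant $R$, the complement of the Euclidean ball $B$ of radius $Rr$ about $x$ contributes at most half of this lower bound. Since $K_\epsilon\le Cr^{-d}$, both $\int_Bu\,d\nu_1$ and $\int_B(1-u)\,d\nu_1$ are at least $cr^d$. As $K_\epsilon\ge cr^{-d}$ on $B\times B$, this product set contributes at least $cr^{d-1}$ to $J_{\nu_1}(u)$. Choose one such ball for each interface cell. These balls have bounded overlap, so
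\begin{equation}\label{eq:count}
m_I\,r^{d-1}\le C\,J_{\nu_1}(u).
\end{equation}

\medskip\noindent\underline{The effect of thresholding.}
Expanding the quadratic functional and using positive definiteness gives
\[
J_{\nu_1}(v)-J_{\nu_1}(u)\le\frac{\sqrt\pi}r\int(u-v)\,h\,d\nu_1 .
\]
The integrand is nonpositive where $|h|\ge2\tau$, and at most $2\tau$ elsewhere. Therefore
\begin{equation}\label{eq:mbo}
J_{\nu_1}(v)\le J_{\nu_1}(u)+C\delta\,m_I\,r^{d-1}.
\end{equation}

\medskip\noindent\underline{Changing the measure.}
The superlevel sets of $K_\epsilon(\cdot,y)$ are Euclidean balls. By \eqref{eq:v}, the layer-cake formula and accuracy,
\[
\Big|\int_PK_\epsilon(\cdot,y)\,v\,d(\nu_1-\nu_2)\Big|\le\delta r^d\sup_PK_\epsilon(\cdot,y),
\]
and the same holds with $1-v$ in place of $v$. Replace $\nu_1$ by $\nu_2$ in one variable at a time. The integral of $K_\epsilon(x,y)v(x)(1-v(y))$ over $P\times P'$ then changes by at most $C\delta r^{2d}\sup_{P\times P'}K_\epsilon$.

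The integrand vanishes on $P\times P'$ unless there are $x\in P$ and $y\in P'$ with $h(x)>-2\tau$ and $h(y)<2\tau$. In that case, by continuity of $h$, a minimizing geodesic from $x$ to $y$ meets an interface cell $P''$. Both $\dist(o_P,o_{P''})$ and $\dist(o_{P'},o_{P''})$ are then at most $\dist(o_P,o_{P'})+4r$. Hence
\[
\sup_{P\times P'}K_\epsilon\le Cr^{-d}\exp\Big(-c\,\frac{\dist(o_P,o_{P''})^2+\dist(o_{P'},o_{P''})^2}{r^2}\Big).
\]
For fixed $P''$, the sum of the right side over all $P$ and $P'$ is at most $Cr^{-d}$. We conclude that
\[
|J_{\nu_2}(v)-J_{\nu_1}(v)|\le C\delta\,m_I\,r^{d-1}.
\]
Together with \eqref{eq:count} and \eqref{eq:mbo}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Step 3: from fractional labels to cuts}

\begin{proposition}[Step 3]\label{prop:cube}
On the event of Lemma \ref{lem:acc}, $|w_p-\eta_p(\nu_N)|\le Cp/(N\sqrt\epsilon)$ for $1\le p<N$.
\end{proposition}

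\begin{proof}
The sample points are almost surely distinct, so $J=J_{\nu_N}$ is a concave function on $[0,1]^N$. Its partial derivatives satisfy
\[
|\partial_iJ|\le\sqrt{\frac\pi\epsilon}\,\frac1{q_i}\sum_j\frac{K_\epsilon(x_i,x_j)}{q_j}\le\frac C{N\sqrt\epsilon}=:b .
\]
Thus $J$ varies by at most $pb$ on a face of dimension at most $p$. The barycentric subdivision of the $p$-skeleton of $\mathcal K_{w_p}$ is a $p$-complex, and its inclusion in the cube is an odd family. This gives $\eta_p(\nu_N)\le w_p+pb$.

Conversely, let $u:X\to[0,1]^N$ be a competitor for $\eta_p(\nu_N)$, and let $\beta>0$. At the cost of increasing $\max J$ by $\beta$, we may assume that $u$ is piecewise affine and, since $p<N$, misses the center of the cube.

For $m=N,N-1,\dots,p+1$ we push the image from the $m$-skeleton into the $(m-1)$-skeleton, by radial projection in each $m$-face. For $m=N$ we project from the center, which maximizes $J$ by concavity and symmetry. For $m<N$, the current image is a Lipschitz image of $X$, so it has measure zero in each $m$-face. We project from an interior point $o$ of the face that is off the image and has $J(o)$ within $\beta$ of the maximum on that face. In opposite faces we use opposite points. The map remains odd and Lipschitz.

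If a point $u$ projects to $u'$, then $u$ lies on the segment from $o$ to $u'$. By concavity,
\[
J(u)\ge\min\{J(o),J(u')\}\ge J(u')-\beta .
\]
We end with an odd map into the $p$-skeleton on which $J\le\max_zJ(u_z)+N\beta$. Its image lies in $\mathcal K_a$ for $a=\max_zJ(u_z)+N\beta+pb$. The class $\lambda^p$ of $\mathcal K_a/\Z_2$ pulls back to the nonzero class of $X/\Z_2$, so $w_p\le a$. Let $\beta\to0$ and take the infimum over competitors.
\end{proof}

\subsection{Convergence rate}

\begin{theorem}[Convergence of graph widths]\label{thm:main}
Under Assumption \ref{as}, suppose that $\epsilon\to0$ and $N\epsilon^{d/2}/\log N\to\infty$ as $N\to\infty$. Then for large $N$, with probability at least $1-3N^{-9}$, the following holds simultaneously for all $1\le p\le\epsilon^{-d/2}$:
\[
-C\Big((p^{2/d}\epsilon)^{\frac{d-1}{d+1}}+{\rm Err}_{samp}\Big)\ \le\ \frac{w_p}{\omega_p}-1\ \le\ C\Big(\epsilon\log^2\frac1\epsilon+{\rm Err}_{samp}\Big).
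\]
\end{theorem}

\begin{proof}
Work on the event of Lemma \ref{lem:acc}. Since $n\to\infty$, we have $p\le\epsilon^{-d/2}<N$ for large $N$. Propositions \ref{prop:ub} and \ref{prop:lb}, together with $\bar\epsilon\le C\,{\rm Err}_{bias}$, give
\[
-C\,{\rm Err}_{bias}\le\eta_p(V)/\omega_p-1\le C\bar\epsilon .
\]
The number $\delta$ of Lemma \ref{lem:acc} tends to zero, and we may take it at least $2^{-k}+\epsilon$. Proposition \ref{prop:transfer} then gives
\[
|\eta_p(\nu_N)-\eta_p(V)|\le C(\epsilon+{\rm Err}_{samp})\,\omega_p .
\]
Finally, by Proposition \ref{prop:cube} and \eqref{eq:GG},
\[
\frac{|w_p-\eta_p(\nu_N)|}{\omega_p}\le\frac{Cp^{1-1/d}}{N\sqrt\epsilon}=\frac{C(p^{2/d}\epsilon)^{(d-1)/2}}n\le\frac Cn .
\]
Adding the three estimates proves the theorem.
\end{proof}

\begin{remark}[Choice of $\epsilon$]
For fixed $p$, the choice $\epsilon=(\log^dN/N)^{2(d+1)/(d^2+5d-4)}$ balances the two errors and gives
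\[
|w_p-\omega_p|=O\Big((\log^dN/N)^{\frac{2(d-1)}{d^2+5d-4}}\Big).
\]
The exponent is $1/5$ for $d=2$ and for $d=3$.
\end{remark}

\begin{remark}[Range of $p$ and a Weyl law]
By the Borel--Cantelli lemma, $w_p/\omega_p\to1$ almost surely whenever $p\epsilon^{d/2}\to0$. If also $p\to\infty$, then $p^{-1/d}w_p$ tends to $V(\M)^{(d-1)/d}$ times the universal constant of \cite{LMN}.

The scale $\epsilon^{-d/2}$ cannot be exceeded. On the event of Lemma \ref{lem:acc} every cut is at most $C/\sqrt\epsilon$. So \eqref{eq:GG} gives $w_p/\omega_p\to0$ when $p<N$ and $p\epsilon^{d/2}\to\infty$.
\end{remark}

\begin{remark}[The case $p=1$]
The number $w_1$ is the least $a$ such that the empty set can be changed into the full set, one vertex at a time, through sets with $\Cut\le a$.

To see this, note that $\lambda\ne0$ exactly when some component of $\mathcal K_a$ is invariant. A path as described gives such a component. Conversely, let $S$ minimize $\Cut$ among the vertices of an invariant component, and let $S=S_0,\dots,S_m=S^c$ be an edge path in it. Each step changes only one of $S_i\cap S$ and $S_i\cup S$. Submodularity gives
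\[
\Cut(S_i\cap S)+\Cut(S_i\cup S)\le\Cut(S_i)+\Cut(S).
\]
By induction, the unchanged set lies in the component and so has cut at least $\Cut(S)$. The changed set therefore has cut at most $a$ and also lies in the component. At $i=m$ the two sets are the empty set and the full set.

Thus $w_1$ is the energy barrier between the two ground states of the ferromagnetic Ising model on the graph. For $3\le d\le7$, Theorem \ref{thm:main} identifies its limit with the area, counted with multiplicity, of a min-max minimal hypersurface.
\end{remark}

\section{Discussion}

Theorem \ref{thm:main} is a statement about min-max values. It does not assert that individual critical cuts converge to minimal hypersurfaces. It also does not give an efficient algorithm, since evaluating \eqref{eq:wp} directly takes time exponential in $N$.

We do not claim that the exponent $(d-1)/(d+1)$ or the overall rate is optimal. The exponent comes from balancing $\epsilon/\ell^2$ against $\ell^{d-1}$, and regularity theory may improve it. Steps 2 and 3 use that the kernel is positive definite, and Step 2 also uses that it is analytic. Unweighted proximity graphs would therefore need a different argument. Manifolds with boundary, cycles of higher codimension, and the regime $1\ll N\epsilon^{d/2}\lesssim\log N$ are not covered.

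\appendix
\section{Proof of Lemma \ref{lem:acc}}\label{app}

We use the following standard bound. Let $\mathcal A$ be a class of sets of VC dimension at most $L$, let $0\le\chi\le1$ be a fixed function, and let $y_1,\dots,y_m$ be i.i.d. Then, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:vc}
\sup_{A\in\mathcal A}\Big|\sum_{i=1}^m\big((\chi\one_A)(y_i)-\E(\chi\one_A)(y_i)\big)\Big|\le C\sqrt{m(L+t)} .
\end{equation}
The expectation of the left side is at most $C\sqrt{mL}$, by symmetrization, the contraction principle (which removes $\chi$) and Dudley's bound \cite[Sections 6.7 and 8.3]{Versh}. The tail follows from the bounded differences inequality.

Positivity sets of polynomials of degree at most $2k$ in $d$ variables have VC dimension at most $(2k+1)^d$. Balls in $\R^D$ have VC dimension $D+1$. By the Sauer--Shelah lemma, $\mathcal A_P$ has VC dimension at most $Ck^d\le C\log^dn$.

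Let $N_P$ be the number of sample points in $P$. Its mean lies between $cn$ and $Cn$, and $n\ge\log N$ for large $N$. By Bernstein's inequality, $|N_P-\E N_P|\le C\sqrt{n\log N}$ with probability at least $1-N^{-12}$.

Let $\nu_0=\sum_i\delta_{x_i}/(N\rho(x_i))$. Conditionally on $N_P$, the points in $P$ are i.i.d. For $A\subset P$, the conditional mean of $N\nu_0(A)$ is $N_PV(A)/\int_P\rho\,dV$. This differs from $NV(A)$ by at most $C|N_P-\E N_P|$. Apply \eqref{eq:vc} conditionally, with $\chi=(\min\rho)/\rho$ and $t=12\log N$. With probability at least $1-2N^{-12}$,
\[
\sup_{A\in\mathcal A_P}|\nu_0(A)-V(A)|\le\frac CN\sqrt{n(\log^dn+\log N)}=C\,{\rm Err}_{samp}\,r^d .
\]
There are at most $Cr^{-d}\le CN$ cells. For large $N$, the bound therefore holds for all of them with probability at least $1-N^{-9}$.

By \cite[Lemma 6.1]{CW}, for large $N$, with probability at least $1-2N^{-9}$,
\[
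q_i=N\rho(x_i)\Big(1+O\big(\epsilon+\sqrt{\log N/n}\big)\Big)\qquad\text{for all }i .
\]
On this event $q_i\ge cN$, and $|\nu_N(A)-\nu_0(A)|\le C(\epsilon+{\rm Err}_{samp})\,\nu_0(P)$ for $A\subset P$. On the intersection of the two events $\nu_0(P)\le Cr^d$, and the lemma follows. \qed

\end{document}
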